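# Off-policy estimation for Markov data at the parametric rate under arbitrarily low smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop plug-in estimators of long-run quantities of a Markov system observed along one trajectory in a continuous state space. The cumulated reward is viewed as an efficient process plus a noise which is a function of the observed state. This noise is fitted by a regression on increments and then subtracted. We show that the long-run average reward of a target policy can be estimated from a randomized experiment at rate $n^{-1/2}$, with a feasible central limit theorem, as soon as the transition density is Hölder of some order $s>0$, in any dimension $d$. Existing guarantees of this kind require $s>d/2$. A lower bound shows that the minimax constant grows exponentially in $d/s$, and that the rate $n^{-1/2}$ is lost without smoothness. The method also estimates the long-run variance of a Markov chain at the parametric rate.

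## 1 Introduction

Randomized experiments are now routinely run on systems which evolve over time, such as marketplaces or patients followed through a mobile device. In such systems an action changes both the current reward and the future states. The quantity of interest is typically the long-run average reward $\eta$ of a policy different from the one used in the experiment. In a static experiment, known randomization probabilities give the rate $n^{-1/2}$ however irregular the outcome is as a function of the covariates. In a dynamic experiment they do not suffice, because the two policies visit the states with different and unknown frequencies.

Two approaches are available. The first weights the rewards by products of probability ratios (Precup et al., 2000). It needs no smoothness, but the length of the products must diverge, and the resulting rate is polynomially slower than $n^{-1/2}$ (Hu and Wager, 2023). The second estimates a value function, the ratio of the two stationary densities, or both. See Liu et al. (2018), Kallus and Uehara (2022) and Shi et al. (2022) for discounted rewards, and Liao et al. (2022) for average rewards. The doubly robust versions are root-$n$ normal when the product of the two estimation errors is $o(n^{-1/2})$. An $s$-Hölder nuisance function is estimable at rate $n^{-s/(2s+d)}$ (Chen and Qi, 2022), so this amounts to $s>d/2$.

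Higher-order corrections can be expected to lower this threshold. In static problems with two unknown nuisance functions, however, they cannot go below $s=d/4$ (Robins et al., 2009). The debiasing of Shi et al. (2021) tolerates slower nuisance rates, but it relies on a bounded conditional density ratio which includes a point mass at the starting state. Such a ratio does not exist when the state has a density. To our knowledge, it has remained open how much smoothness root-$n$ off-policy estimation really requires.

Our starting point comes from high-frequency econometrics. Following Li et al. (2016) and Chaker (2017), Clinet and Potiron (2017) consider a price equal to an efficient price plus a parametric function of recorded covariates. They fit this function from the increments, subtract it, and feed the cleaned price to an estimator designed for noise-free data. The fitted parameter depends on the whole sample, a difficulty which they remove by a Taylor expansion around its true value. The Poisson equation gives the cumulated reward of a Markov system the same form:

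$$
\underbrace{Z_t}_{\text{cumulated reward}}=\underbrace{X_t}_{\text{efficient process}}-\underbrace{\theta_0(Q_t)}_{\text{parametric noise}}-\underbrace{u(Q_t)}_{\text{residual noise}}+\ \text{constant}. \tag{1}
$$

Here $Q_t$ is the state and $\theta_0$ is a step function. Under the target policy, $X$ is a martingale plus the drift $\eta t$. If $X$ were observed, a weighted mean of its increments would estimate $\eta$ at rate $n^{-1/2}$.

The obstacle is the residual noise, which is far larger than $n^{-1/2}$ when $s/d$ is small. We therefore run the regression on increments with instruments built from the last $m$ states. Each additional lag multiplies the bias by a negative power of $n$, so a *fixed* number of lags suffices.

The main results are in Section 4. Let $L>1$ bound the ratios of the action probabilities, and let $\mathcal R_n$ be the minimax mean squared error for $\eta$ over an $s$-Hölder class. For every $s\in(0,1]$ and every $d$, we prove that

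$$
\frac{\max(1,L^{d/(4s)-2})}{128}\le\liminf_n n\mathcal R_n\le\limsup_n n\mathcal R_n\le C\,(d/s)^2L^{5d/s+2}. \tag{2}
$$

Hence there is no smoothness threshold, and the dimension acts only on the constant. We also obtain confidence intervals, and a root-$n$ estimator of the long-run variance, which is the volatility of $X$.

Several ingredients have known relatives. Bradtke and Barto (1996) read temporal difference learning as an instrumental variable regression, and our estimator with $m=1$ is of their type. The algebra behind our instruments is the projection expansion of Zwanzig (1961) and Mori (1965), which Lorpaiboon et al. (2024) use to correct Galerkin estimates in molecular dynamics. A geometric gain per step also occurs in two-grid methods for integral equations (Atkinson, 1973) and in finite-memory control (Kara and Yüksel, 2022). Weights combining a density ratio with a few action ratios appear in Yuan et al. (2021). Our lower bound combines the random signs of Ritov and Bickel (1990) and Robins et al. (2009) with a hidden chain in the spirit of Hu and Wager (2023).

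The model is set out in Section 2 and the estimator in Section 3. Section 4 treats the two applications, Section 5 concludes, and Section 6 contains the proofs.

## 2 Model

The state space is $E=[0,1]^d\times\mathbb F$, where $\mathbb F$ is a finite set. It is equipped with the uniform probability measure $dx$. We call $g$ *Hölder* if $|g(x,j)-g(x',j)|\le H|x-x'|_\infty^s$ for all $x,x',j$, where $s\in(0,1]$.

We observe $Q_0$, whose law is arbitrary, and $(\rho_t,Y_t,Q_{t+1})$ for $0\le t<n$. Let $\mathcal F_t$ be generated by $Q_0$ and the first $t$ triples. Given $\mathcal F_t$, the law of $(\rho_t,Y_t,Q_{t+1})$ is a fixed function of $Q_t$. The reward $Y_t$ and the weight $\rho_t$ satisfy

$$
|Y_t|\le1,\qquad 0\le\rho_t\le L,\qquad \mathbb E[\rho_t\mid\mathcal F_t]=1 .
$$

The sampling kernel, the target kernel and the target reward are

$$
P_0g(x)=\mathbb E[g(Q_{t+1})\mid Q_t=x],\quad Pg(x)=\mathbb E[\rho_tg(Q_{t+1})\mid Q_t=x],\quad r(x)=\mathbb E[\rho_tY_t\mid Q_t=x].
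$$

We fix $\Lambda\ge2$ and $\lambda\in(0,1)$, and make two assumptions.

**(A1)** The kernels $P_0,P$ have densities $p_0(x,y),p(x,y)\le\Lambda$ and invariant densities $f_0,f$, with $f_0\ge1/\Lambda$. For all $|g|\le1$ and $j\ge0$,

$$
\Big|P_0^jg-\int gf_0\Big|\le\Lambda\lambda^j,\qquad \Big|P^jg-\int gf\Big|\le\Lambda\lambda^j .
$$

**(A2)** At least one of the following holds:

- (i) $p_0(x,\cdot)$ and $p(x,\cdot)$ are Hölder for every $x$;
- (ii) $r$ is Hölder, and $p(\cdot,y)$ is Hölder for every $y$.

We write $\mathcal P_s$ for the class of these models, and $\mathbb E_*$ for the expectation when $Q_0$ has density $f_0$.

To see how experiments fit in, consider a Markov decision process with state $O_t\in[0,1]^d$ and finitely many actions. The action $A_t$ is drawn from a known policy $b$, and the target policy satisfies $\pi\le Lb$.

- If the transition density is Hölder in the next state, take $Q_t=O_t$ and $\rho_t=(\pi/b)(A_t\mid O_t)$. Then (i) holds, whatever the mean reward.
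- If the transition density and the mean reward are Hölder in the current state for each action, take $Q_t=(O_t,A_t)$ and $\rho_t=(\pi/b)(A_{t+1}\mid O_{t+1})$. Then (ii) holds.

Neither case requires the policies to be smooth.

The parameter of interest is $\eta=\int rf$. The function $h=\sum_{j\ge0}(P^jr-\eta)$ is bounded by $\Lambda/(1-\lambda)$ and solves $h-Ph=r-\eta$. With $\Delta U_t=U_{t+1}-U_t$, we set

$$
Z_t=\sum_{i<t}Y_i,\qquad X_t=Z_t+h(Q_t),\qquad D_t=\rho_t(\Delta X_t-\eta).
$$

The Poisson equation says that $\mathbb E[D_t\mid\mathcal F_t]=0$. Finally, $\omega=f/f_0\le\Lambda^2$ is the ratio of the invariant densities.

## 3 Estimation under state-dependent noise

### 3.1 Plug-in estimation

We cut each copy of $[0,1]^d$ into cubes of side $1/k$, and we fix an integer $m$, with

$$
k=\lfloor n^{1/(5d)}\rfloor,\qquad m>\frac{5d}{2s}.
$$

There are $K=|\mathbb F|k^d$ cells. Putting $\varepsilon=k^{-s}$, we have

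$$
K=O(n^{1/5}),\qquad \varepsilon^m=o(n^{-1/2}). \tag{3}
$$

Let $\psi_t\in\mathbb R^K$ be the indicator vector of the cell of $Q_t$. We identify a vector $v\in\mathbb R^K$ with the step function such that $v(Q_t)=v^\top\psi_t$, and write $\bar v=K^{-1}\mathbf 1^\top v$. Let $\Pi$ be the orthogonal projection of $L^2(f_0)$ onto step functions, and let $\Pi^\perp=I-\Pi$.

In (1), the residual noise is $u=\Pi^\perp h$, and $\theta_0$ is $\Pi h$ plus a constant. This constant has no effect on increments, so we choose it such that $\bar\theta_0=\eta$. Given an estimator $\widehat\theta$, we define the cleaned process and the residuals by

$$
\widehat X_t=Z_t+\widehat\theta(Q_t),\qquad \widehat e_t=\rho_t\big(\Delta\widehat X_t-\bar{\widehat\theta}\,\big).
$$

The same residual computed with $\theta_0$ is

$$
e_t=D_t-\rho_t\{u(Q_{t+1})-u(Q_t)\},\qquad\text{so that}\quad \mathbb E[e_t\mid\mathcal F_t]=(u-Pu)(Q_t). \tag{4}
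$$

### 3.2 Noise parameter estimation

We write $\langle U_t\rangle=(n-m)^{-1}\sum_{t=m}^{n-1}U_t$. For a scalar or vector sequence $U$, let

$$
\widehat{\mathsf R}(U_t)=U_t-\langle U_t\psi_t^\top\rangle\langle\psi_t\psi_t^\top\rangle^{-1}\psi_t .
$$

This is $U_t$ minus its sample mean over the times at which the state is in the same cell as $Q_t$. The instruments are

$$
\widehat w^{(0)}_t=K\psi_t,\qquad \widehat w^{(j)}_t=\widehat{\mathsf R}\big(\rho_{t-1}\widehat w^{(j-1)}_{t-1}\big),\qquad \widehat w_t=\sum_{j=0}^{m-1}\widehat w_t^{(j)} .
$$

We choose $\widehat\theta$ so that $\langle\widehat w_t\widehat e_t\rangle=0$. This is a linear regression on increments, with solution

$$
\widehat\theta=\widehat\Gamma^{-1}\langle\widehat w_t\rho_t\Delta Z_t\rangle,\qquad \widehat\Gamma=\big\langle\widehat w_t\rho_t(K^{-1}\mathbf 1-\Delta\psi_t)^\top\big\rangle . \tag{5}
$$

All estimators are set to zero if a required inverse does not exist. Removing the hat from $\widehat{\mathsf R}$, $\widehat w$ or $\widehat\Gamma$ means that every $\langle\cdot\rangle$ is replaced by $\mathbb E_*$. We also put $\Sigma=K\,\mathbb E_*[\psi_t\psi_t^\top]$, a diagonal matrix with entries in $[1/\Lambda,\Lambda]$.

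The next result shows that the instruments are almost orthogonal to the contribution of the residual noise.

**Proposition 1.** *For bounded $g$ and $0\le j<m$,*

$$
\mathbb E_*[w^{(j)}_tg(Q_t)]=\Sigma\,\Pi(P\Pi^\perp)^jg. \tag{6}
$$

*Moreover, $\mathbb E_*[w_te_t]=-\Sigma\,\Pi(P\Pi^\perp)^mh$, and the entries of this vector are $O(\varepsilon^m)$ uniformly over $\mathcal P_s$.*

The construction uses the fact that consecutive transitions share a state exactly. This allows us to compose $P$ with itself without any smoothing, which an independent sample of single transitions would not permit.

## 4 Applications of the method

We first estimate the drift of the efficient process, and then its volatility.

### 4.1 Long-run average reward of a target policy

The estimator $\widehat\eta$ is $\bar{\widehat\theta}$, truncated to $[-2,2]$. Before truncation it is a weighted mean of the cleaned increments $\Delta\widehat X_t$, with weights $\widehat W_t\rho_t$, where $\widehat W_t=K^{-1}\mathbf 1^\top\widehat\Gamma^{-1}\widehat w_t$.

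**Theorem 2.** *There is a constant $C_0$, depending only on $\Lambda$ and $\lambda$, such that*

$$
\limsup_{n\to\infty}\ n\sup_{\mathcal P_s}\mathbb E(\widehat\eta-\eta)^2\le C_0m^2L^{2m}.
$$

*Moreover, in every model of $\mathcal P_s$, we have $n^{1/2}(\widehat\eta-\eta)\to\mathcal N(0,AVAR)$ in law, where*

$$
AVAR=\mathbb E_*\big[\{\omega(Q_0)\rho_0\cdots\rho_{m-2}D_{m-1}\}^2\big].
$$

With $\widehat{AVAR}=\langle(\widehat W_t\widehat e_t)^2\rangle$, we obtain the studentized version.

**Corollary 3.** *If $AVAR>0$, then in law*

$$
n^{1/2}\,\frac{\widehat\eta-\eta}{\sqrt{\widehat{AVAR}}}\to\mathcal N(0,1).
$$

The bound of Theorem 2 is exponential in $d/s$. This is unavoidable.

**Theorem 4.** *Let $\mathbb F$ be a singleton. Let $q=0$, or let $q\ge1$ be an integer with $q+1<d/(4s)$. Then*

$$
\liminf_{n\to\infty}\ n\inf_{\widetilde\eta}\sup_{\mathcal P_s}\mathbb E(\widetilde\eta-\eta)^2\ge\frac{L^q}{128},
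$$

*where the infimum is over all estimators. The bound already holds over two-action experiments with known policies which satisfy both (i) and (ii).*

Taking $m=\lfloor5d/(2s)\rfloor+1$ and $q=\max(0,\lceil d/(4s)\rceil-2)$ gives (2).

**Remark 5.** Let $L>1$. The class defined by (A1) alone contains $\mathcal P_s$ for every $s>0$. Over that class, Theorem 4 gives $n\mathcal R_n\to\infty$, so (A2) cannot be dropped.

Furthermore, the densities and mean rewards used in the proof converge uniformly to those of a single model, with independent uniform states and symmetric rewards $\pm1$. The semiparametric efficiency bound (Liao et al., 2022) in that model is $\mathbb E[\rho_t^2Y_t^2]=L$. When $L^{q-1}>128$, no estimator attains this bound uniformly over a sup-norm neighbourhood of the model in $\mathcal P_s$, even though the parametric rate is attainable.

### 4.2 Long-run variance

We now take $\rho_t\equiv1$, so that $P=P_0$. The parameter is

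$$
\sigma^2=\lim_n n^{-1}\operatorname{Var}(Z_n)=\mathbb E_*[D_t^2].
$$

Batch means have the rate $n^{-1/3}$ (Flegal and Jones, 2010). Flat-top lag windows reach $(\log n/n)^{1/2}$ under geometric mixing (Politis and Romano, 1995). The parametric rate is available through regeneration (Mykland et al., 1995) or coupling (Douc et al., 2022), both of which use the transition kernel. Agrawal et al. (2024) obtain it from one trajectory of a finite chain.

Our estimator is the realized variance of $\widehat X$, corrected for the residual noise. With $\widehat z_t^{(0)}=\widehat{\mathsf R}(\widehat e_{t-1})$ and $\widehat z_t^{(j)}=\widehat{\mathsf R}(\widehat z^{(j-1)}_{t-1})$, we define $\widehat\sigma^2$ as

$$
\langle\widehat e_t^{\,2}\rangle+2\sum_{j=0}^{m-1}\langle\widehat z_t^{(j)}\widehat e_t\rangle, \tag{7}
$$

truncated to $[0,\log n]$.

**Theorem 6.** *Uniformly over the models of $\mathcal P_s$ with $\rho_t\equiv1$, we have $\mathbb E(\widehat\sigma^2-\sigma^2)^2=O(1/n)$.*

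## 5 Conclusion

Subtracting a fitted state-dependent noise gives root-$n$ estimators for Markov data under any positive Hölder smoothness and in any dimension. For off-policy estimation, the logarithm of the minimax constant is of order $d/s$ when this ratio is large. We have not determined the exact constant, and the choice of $m$ requires a lower bound on $s$. When $s>d/2$, the efficient estimators of the literature remain preferable.

## 6 Proofs

### 6.1 Preliminaries

Throughout, $n$ is large enough, and $C$ may depend on $m$ and on the constants defining $\mathcal P_s$. It depends neither on $n$ nor on the model. Apart from the limits in the central limit theorem and in Corollary 3, all estimates are uniform over $\mathcal P_s$.

We write $\|\cdot\|_2$ for the Euclidean and spectral norms. For a $K\times K$ matrix, $|M|$ is the largest absolute row sum or column sum. This norm is submultiplicative, invariant under transposition, and satisfies $\|M\|_2\le|M|$ and $\|Mv\|_\infty\le|M|\,\|v\|_\infty$.

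A *local* variable $F_t$ is a function, not depending on $t$, of $Q_{t-m}$ and of $(\rho_i,Y_i,Q_{i+1})$ for $t-m\le i\le t$.

**Lemma 7.** *Let $F_t$ be local, with values in a Euclidean space and norm at most $B$. Then*

$$
\big(\mathbb E\|\langle F_t\rangle-\mathbb E_*F_t\|_2^4\big)^{1/4}\le C_1mB(n-m)^{-1/2},
$$

*where $C_1$ depends only on $\Lambda$ and $\lambda$. If $F_t=F_t^n$ is scalar, bounded uniformly in $n$, and $\mathbb E_*F_t^2\to0$, then $n^{1/2}(\langle F_t\rangle-\mathbb E_*F_t)\to0$ in $L^2$.*

*Proof.* By (A1), $\mathbb E[F_t\mid\mathcal F_i]$ is within $B\Lambda\lambda^{t-m-i}$ of $\mathbb E_*F_t$ for $i\le t-m$. Write

$$
F_t-\mathbb E[F_t\mid\mathcal F_0]=\sum_{j=0}^tM_{t,j},\qquad M_{t,j}=\mathbb E[F_t\mid\mathcal F_{t+1-j}]-\mathbb E[F_t\mid\mathcal F_{t-j}].
$$

For fixed $j$, the $M_{t,j}$ are martingale differences bounded by $2B\Lambda\lambda^{(j-m-1)_+}$. By Burkholder's inequality in Hilbert space, a sum of $N$ martingale differences bounded by $B'$ has $L^4$ norm at most a universal constant times $B'N^{1/2}$. We apply this for each $j$ and sum over $j$. The terms $\mathbb E[F_t\mid\mathcal F_0]-\mathbb E_*F_t$ contribute at most $B\Lambda/(1-\lambda)$ to the sum over $t$. This proves the first claim.

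For the second, note that $\mathbb EM_{t,j}^2\le\mathbb EF_t^2\le\mathbb E_*F_t^2+B^2\Lambda\lambda^{t-m}$. Each fixed $j$ therefore contributes $o(1)$ in $L^2$, and dominated convergence in $j$ concludes. ∎

We introduce the following matrices, which act on step functions:

$$
G_j=\Pi(P\Pi^\perp)^{j-1}P=\Pi P(\Pi^\perp P)^{j-1},\qquad G=\sum_{j=1}^mG_j,\qquad J=K^{-1}\mathbf 1\mathbf 1^\top .
$$

**Lemma 8.** *The following statements hold.*

*(a) For $1\le j\le m$, $\|(P\Pi^\perp)^jh\|_\infty\le C\varepsilon^j$.*

*(b) For $2\le j\le m$, the entries of $G_j$ are at most $C\varepsilon/K$ in absolute value.*

*(c) The matrix $J+I-G$ is invertible, and $|(J+I-G)^{-1}|\le C$.*

*(d) The vector $\mu^\top=K^{-1}\mathbf 1^\top(J+I-G)^{-1}$ satisfies $\mu^\top G=\mu^\top$, $\|\mu\|_\infty\le C/K$ and $\|K\Sigma^{-1}\mu-\Pi\omega\|_\infty\le C\varepsilon$.*

*Proof.* Both $P$ and $\Pi$ are contractions for the sup norm, and $\|Pg\|_\infty\le\Lambda\|g\|_{L^1}$.

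Under (i), $f_0$ and $f$ are mixtures of Hölder functions. Hence $\omega$ and $p(x,\cdot)/f_0$ have bounded Hölder constants. Since $P\Pi^\perp g(x)=\int\Pi^\perp\{p(x,\cdot)/f_0\}\,gf_0$, we obtain

$$
\|P\Pi^\perp g\|_\infty\le C\varepsilon\|g\|_{L^1},\qquad\|\Pi^\perp\omega\|_\infty\le C\varepsilon. \tag{8}
$$

Under (ii), $Pg$ has Hölder constant at most $H\|g\|_{L^1}$. Since $h=r-\eta+Ph$, we obtain

$$
\|\Pi^\perp Pg\|_\infty\le C\varepsilon\|g\|_{L^1},\qquad\|\Pi^\perp h\|_\infty\le C\varepsilon. \tag{9}
$$

Claim (a) follows from (8), or from (9) and $(P\Pi^\perp)^jh=P(\Pi^\perp P)^{j-1}\Pi^\perp h$. Claim (b) follows by applying $G_j$ to a cell indicator, whose $L^1$ norm is $1/K$.

For (c), observe that $G_1$ is a stochastic matrix with entries at most $\Lambda/K$. For a step function $v$, we have $G_1^jv=\Pi(P\Pi)^jv=(\Pi P)^jv$. Thus (8) or (9) gives

$$
\|G_1^jv-\Pi P^jv\|_\infty\le Cj\varepsilon\|v\|_\infty .
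$$

Choose $j_0$ with $\Lambda\lambda^{j_0}\le1/4$. For large $n$, any two rows of $G_1^{j_0}$ are then at $\ell^1$ distance at most $1$. By Dobrushin's contraction, $G_1$ has an invariant probability $\mu_1$, and the rows of $G_1^j-\mathbf 1\mu_1^\top$ have $\ell^1$ norm at most $2^{1-\lfloor j/j_0\rfloor}$.

Multiplying on the right by $G_1$ shows that, for $j\ge1$, the entries of $G_1^j-\mathbf 1\mu_1^\top$ are at most $C2^{-j/j_0}/K$. Likewise $\|\mu_1\|_\infty\le\Lambda/K$. Hence $T=\sum_{j\ge0}(G_1^j-\mathbf 1\mu_1^\top)$ satisfies $|T|\le C$ and $(I-G_1)T=I-\mathbf 1\mu_1^\top$. It follows that

$$
(J+I-G_1)^{-1}=(I-J)T+\mathbf 1\mu_1^\top
$$

has bounded norm. As $|G-G_1|\le C\varepsilon$ by (b), claim (c) follows.

For (d), the bound on $\mu$ follows from (c). We have $G\mathbf 1=\mathbf 1$. Applying the identity $\mu^\top(J+I-G)=K^{-1}\mathbf 1^\top$ to $\mathbf 1$ gives $\mu^\top\mathbf 1=1$, and then $\mu^\top G=\mu^\top$.

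Let $\widetilde\mu$ be the vector of the masses of the cells under $f$, so that $K\Sigma^{-1}\widetilde\mu=\Pi\omega$. For a cell indicator $v$, the invariance of $f$ gives

$$
\widetilde\mu^\top(I-G_1)v=\int f\,\Pi^\perp Pv=\int(\Pi^\perp\omega)(Pv)f_0=O(\varepsilon/K),
$$

by (9) or (8). Together with (b), this shows that $(\mu-\widetilde\mu)^\top(J+I-G)=-\widetilde\mu^\top(I-G)$ has entries $O(\varepsilon/K)$. We conclude by (c). ∎

The last lemma is the Taylor expansion which deals with the dependence of the fitted quantities on the whole sample. We need three definitions.

- A *basic vector* is a bounded local scalar multiplied by either $K^{-1}\mathbf 1$ or some $\psi_{t-i}$ with $-1\le i\le m$.
- A *moment matrix* is $\widehat M=K\langle\alpha_t\beta_t^\top\rangle$, where $\alpha_t$ and $\beta_t$ are basic. Its population value is $M=K\,\mathbb E_*[\alpha_t\beta_t^\top]$.
- A *regular expression* $\widehat\Phi$ is built from moment matrices and $I$ by a fixed number of sums, differences, products, transpositions and inversions. We require each inverse to have $|\cdot|$-norm at most $C$ at the population values. The population value of $\widehat\Phi$ is denoted by $\Phi$.

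**Lemma 9.** *Consider a fixed finite family of regular expressions, and let $\delta_n$ be the largest $\|\widehat M-M\|_2$ among the moment matrices involved. Then $\mathbb E\delta_n^4\le CK^4/n^2$. There is an event $\Omega_n$, with $\mathbb P(\Omega_n^c)\le CK^4/n^2$, on which all the inverses exist and $\|\widehat\Phi-\Phi\|_2\le C\delta_n$. On this event, for deterministic vectors $v$ and $v'$,*

$$
K^{-1}v^\top(\widehat\Phi-\Phi)v'=\langle F_t\rangle-\mathbb E_*F_t+R_n,
$$

*where $F_t$ is local, $|F_t|\le C\|v\|_\infty\|v'\|_\infty$ and $|R_n|\le C\|v\|_\infty\|v'\|_\infty\delta_n^2$.*

*Proof.* A basic vector has bounded $\ell^1$ norm, and each of its coordinates has absolute mean at most $C/K$ under $\mathbb E_*$. Thus $|M|\le C$, and so $|\Phi|\le C$. Lemma 7 in the Frobenius norm gives the bound on $\mathbb E\delta_n^4$. We take $\Omega_n=\{\delta_n\le c\}$ for a small constant $c$.

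We claim that, on $\Omega_n$, the difference $\widehat\Phi-\Phi$ is a sum of boundedly many terms $U(\widehat M-M)U'$, plus a remainder of spectral norm at most $C\delta_n^2$. Here $U$ and $U'$ are deterministic, with $|U|,|U'|\le C$. This follows by induction on the expression. Sums and products are immediate, and the transpose of a moment matrix is a moment matrix. For inverses, a Neumann series bounds $\|\widehat\Phi^{-1}\|_2$, and we use

$$
\widehat\Phi^{-1}-\Phi^{-1}=-\Phi^{-1}(\widehat\Phi-\Phi)\Phi^{-1}+\Phi^{-1}(\widehat\Phi-\Phi)\widehat\Phi^{-1}(\widehat\Phi-\Phi)\Phi^{-1}.
$$

Finally, $K^{-1}v^\top U(\widehat M-M)U'v'$ is the centred average of $(v^\top U\alpha_t)(\beta_t^\top U'v')$, which is bounded by $C\|v\|_\infty\|v'\|_\infty$. For the remainder, use $K^{-1}\|v\|_2\|v'\|_2\le\|v\|_\infty\|v'\|_\infty$. ∎

### 6.2 Proof of Proposition 1

For $j=0$, (6) is the definition of $\Pi$. The operator $\mathsf R$ subtracts the orthogonal projection onto step functions of $Q_t$. Hence

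$$
\mathbb E_*[\mathsf R(U_t)g(Q_t)]=\mathbb E_*[U_t(\Pi^\perp g)(Q_t)]. \tag{10}
$$

Since $w_{t-1}^{(j-1)}$ is $\mathcal F_{t-1}$-measurable, this gives

$$
\mathbb E_*[w_t^{(j)}g(Q_t)]=\mathbb E_*[w_{t-1}^{(j-1)}(P\Pi^\perp g)(Q_{t-1})],
$$

and (6) follows by induction.

Next, $u=\Pi^\perp u$, so that $Pu=P\Pi^\perp u$. By (4) and (6),

$$
\mathbb E_*[w_te_t]=\Sigma\sum_{j=0}^{m-1}\Pi\big\{(P\Pi^\perp)^ju-(P\Pi^\perp)^{j+1}u\big\}=-\Sigma\,\Pi(P\Pi^\perp)^mh,
$$

where we used $\Pi u=0$ and $\Pi^\perp u=\Pi^\perp h$. Lemma 8(a) gives the order of this vector. ∎

### 6.3 Proof of Theorem 2

We first check that Lemma 9 applies. Put

$$
S_{t,i}=K\psi_{t-i}\,\rho_{t-i}\cdots\rho_{t-1},\qquad \widehat\Sigma=K\langle\psi_t\psi_t^\top\rangle,\qquad \widehat B_j=\langle\rho_{t-1}\widehat w_{t-1}^{(j-1)}\psi_t^\top\rangle\widehat\Sigma^{-1}.
$$

By induction, $\widehat w_t^{(j)}=S_{t,j}-\sum_{l=1}^j\widehat B_lS_{t,j-l}$. Therefore

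$$
\widehat w_t=\sum_{i=0}^{m-1}\widehat N_iS_{t,i},\qquad \widehat N_i=I-\sum_{l=1}^{m-1-i}\widehat B_l .
$$

The same induction shows that $\widehat B_j$, $\widehat N_i$ and $\widehat\Gamma$ are regular expressions, in which only $\widehat\Sigma$ is inverted. By (6), their population values satisfy

$$
B_j=\Sigma G_j\Sigma^{-1},\qquad \Gamma=\Sigma(J+I-G).
$$

For the second identity, note that $\Gamma v=\mathbb E_*[w_t(\bar v+v-Pv)(Q_t)]$ and that $\Pi^\perp$ annihilates step functions. By Lemma 8(c), $\widehat\Phi_i=\widehat\Gamma^{-1}\widehat N_i$ is also regular. We work on the corresponding event $\Omega_n$.

Let $\widehat\gamma_i=\langle S_{t,i}e_t\rangle$ and $\gamma_i=\mathbb E_*[S_{t,i}e_t]$. By (4), $\gamma_i=\Sigma\Pi P^i(u-Pu)$. We have $\Pi u=0$, and $\|Pu\|_\infty\le C\varepsilon$ by Lemma 8(a). Together with Lemma 7, this gives

$$
\|\gamma_i\|_\infty\le C\varepsilon,\qquad \mathbb E\|\widehat\gamma_i-\gamma_i\|_2^4\le CK^4/n^2. \tag{11}
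$$

By (5) and $\bar\theta_0=\eta$,

$$
\widehat\theta-\theta_0=\widehat\Gamma^{-1}\langle\widehat w_te_t\rangle=\sum_i\widehat\Phi_i\widehat\gamma_i . \tag{12}
$$

Averaging the coordinates yields $\bar{\widehat\theta}-\eta=I+II+III+IV$, where

$$
\begin{aligned}
I&=K^{-1}\mathbf 1^\top\sum_i\Phi_i\gamma_i, & II&=K^{-1}\mathbf 1^\top\sum_i(\widehat\Phi_i-\Phi_i)\gamma_i,\\
III&=K^{-1}\mathbf 1^\top\sum_i(\widehat\Phi_i-\Phi_i)(\widehat\gamma_i-\gamma_i), & IV&=K^{-1}\mathbf 1^\top\sum_i\Phi_i(\widehat\gamma_i-\gamma_i).
\end{aligned}
$$

We start with the three negligible terms. Since $\sum_i\Phi_i\gamma_i=\Gamma^{-1}\mathbb E_*[w_te_t]$, Proposition 1 gives $I=O(\varepsilon^m)$. By Lemma 9 with $v=\mathbf 1$ and $v'=\gamma_i$, Lemma 7 and (11), the $L^2$ norm of $II$ on $\Omega_n$ is at most $C\varepsilon(n^{-1/2}+K^2/n)$. Finally,

$$
|III|\le CK^{-1/2}\delta_n\sum_i\|\widehat\gamma_i-\gamma_i\|_2,
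$$

which has $L^2$ norm at most $CK^{3/2}/n$. By (3), all three terms are $o(n^{-1/2})$.

We turn to $IV$. It equals $\langle W_te_t\rangle-\mathbb E_*[W_te_t]$, where $W_t=\mu^\top\Sigma^{-1}w_t$. Since $\mu^\top G=\mu^\top$,

$$
\mu^\top\Sigma^{-1}N_i=\mu^\top\sum_{l=m-i}^mG_l\,\Sigma^{-1}.
$$

For $i=m-1$ this is $\mu^\top\Sigma^{-1}$. For $i<m-1$ only indices $l\ge2$ occur, so the entries are $O(\varepsilon/K)$ by Lemma 8(b). Lemma 8(d) now gives the deterministic bound

$$
\big|W_t-(\Pi\omega)(Q_{t-m+1})\rho_{t-m+1}\cdots\rho_{t-1}\big|\le C\varepsilon. \tag{13}
$$

Hence

$$
|W_te_t|\le\Lambda^2L^m\Big(2+\frac{2\Lambda}{1-\lambda}\Big)+C\varepsilon ,
$$

and Lemma 7 yields $\limsup_n n\sup_{\mathcal P_s}\mathbb E[IV^2]\le C_0m^2L^{2m}$. Truncation cannot increase the error, because $|\eta|\le1$. The event $\Omega_n^c$ contributes at most $CK^4/n^2=o(1/n)$. This proves the risk bound.

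Now fix a model. We have $\Pi g\to g$ in $L^2(f_0)$ for every bounded $g$, because this holds for continuous $g$ and $\Pi$ is a contraction. Thus $\Pi\omega\to\omega$ and $u\to0$ in $L^2(f_0)$. By (4) and (13),

$$
\mathbb E_*(W_te_t-\xi_t)^2\to0,\qquad\text{where}\quad\xi_t=\omega(Q_{t-m+1})\rho_{t-m+1}\cdots\rho_{t-1}D_t. \tag{14}
$$

The $\xi_t$ are bounded martingale differences. The second part of Lemma 7 gives $IV=\langle\xi_t\rangle+o_{\mathbb P}(n^{-1/2})$. By the first part, the average of the conditional variances $\mathbb E[\xi_t^2\mid\mathcal F_t]$ converges in probability to $\mathbb E_*\xi_t^2=AVAR$. The martingale central limit theorem concludes the proof. ∎

### 6.4 Proof of Corollary 3

It suffices to show that $\widehat{AVAR}$ is consistent. On $\Omega_n$, we have $\max_t|\widehat W_t-W_t|\le CK^{1/2}\delta_n$. By (11), (12) and Proposition 1, we also have

$$
\|\widehat\theta-\theta_0\|_\infty\le C\Big(\varepsilon^m+K^{1/2}\delta_n+\sum_i\|\widehat\gamma_i-\gamma_i\|_2\Big).
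$$

Both bounds tend to zero in probability, since $K^{3/2}n^{-1/2}\to0$. As $W_t$ and $e_t$ are bounded, $\widehat{AVAR}=\langle(W_te_t)^2\rangle+o_{\mathbb P}(1)$. This converges to $AVAR$ by Lemma 7 and (14). ∎

### 6.5 Proof of Theorem 4

The actions $A_t\in\{0,1\}$ are independent, with $\mathbb P(A_t=1)=1/L$. The target policy always chooses action $1$, so that $\rho_t=LA_t$. In all the models below, $Q_0$ is uniform and $Y_t\in\{-1,1\}$. In the null model $\mathbb P_0$, the states are uniform, the rewards are symmetric, and all variables are independent. There $\eta=0$.

*Construction of the alternatives.* We choose Lipschitz functions $\chi_1,\dots,\chi_q:[0,1]^d\to[-1,1]$ which vanish on the boundary, have mean zero and are pairwise orthogonal. We also require $v_j=\int\chi_j^2$ to satisfy $v_1\cdots v_q\ge1/2$.

For instance, take $\chi_j(x)=g(2^jx_1)\,c(x_2,\dots,x_d)$. Here $g$ is Lipschitz on $\mathbb R$, with $g(0)=0$ and $g(\cdot+1/2)=-g$, and $c$ is a Lipschitz cutoff. Both are bounded by one and have modulus one outside a small set. For $i<j$, shifting $x_1$ by $2^{-i-1}$ modulo one changes the sign of $\chi_i$ and preserves $\chi_j$. This gives the zero means and the orthogonality.

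Cut $[0,1]^d$ into $\ell^d$ cubes, where $\ell=\lceil(10n^2)^{1/d}\rceil$. Let $\widetilde x\in[0,1]^d$ be the rescaled position of $x$ in its cube. Attach independent symmetric signs $\zeta_1,\dots,\zeta_q$ to each cube, independently across cubes, and put

$$
\varphi_0=1,\qquad \varphi_j(x)=\zeta_j(\text{cube of }x)\,\chi_j(\widetilde x)\quad(1\le j\le q).
$$

For every choice of the signs, $\varphi_0,\dots,\varphi_q$ are orthogonal and have Hölder constants at most $C\ell^s$.

Let $a=c_1\ell^{-s}$ for a small constant $c_1$, and define $\tau>0$ by

$$
n\tau^2a^{2q}L^{-q}=1/4. \tag{15}
$$

Given $(Q_t,A_t)$, the reward has mean $\tau\varphi_q(Q_t)$ and is independent of $Q_{t+1}$. The next state has density

$$
y\mapsto1+aA_t\sum_{j=0}^{q-1}\varphi_j(Q_t)\varphi_{j+1}(y).
$$

For $q\ge1$, we have $a\asymp n^{-2s/d}$ and $2s(q+1)/d<1/2$, so (15) implies $\tau\le a$ for large $n$. For $q=0$, the mean reward is constant. In both cases (i) and (ii) hold if $c_1$ is small enough. The transition densities tend to one uniformly, so (A1) holds for large $n$ by Doeblin's bound.

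By invariance, $f=1+a\sum_{j<q}(\int f\varphi_j)\varphi_{j+1}$. Orthogonality then gives $\int f\varphi_{j+1}=av_{j+1}\int f\varphi_j$. All the alternatives therefore have the same value

$$
\eta_1=\tau a^qv_1\cdots v_q,\qquad\text{and}\qquad\eta_1^2\ge\frac{L^q}{16n}. \tag{16}
$$

*The mixture likelihood.* Let $\overline{\mathcal L}$ be the average over the signs of the likelihood ratio

$$
\prod_{t=0}^{n-1}\Big\{1+aA_t\sum_{j=0}^{q-1}\varphi_j(Q_t)\varphi_{j+1}(Q_{t+1})\Big\}\big\{1+\tau Y_t\varphi_q(Q_t)\big\}.
$$

Let $\mathcal G$ be the event that $Q_0,\dots,Q_n$ lie in distinct cubes. Then $\mathbb P_0(\mathcal G^c)\le n^2/\ell^d\le1/10$. On $\mathcal G$, the signs attached to different times are independent.

Expand the product. A term selects at most one index $j$ for each transition, together with a set of reward factors. For $1\le j\le q$, the sign in $\varphi_j(Q_t)$ has at most two possible sources:

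- transition $t-1$, with index $j-1$;
- transition $t$ with index $j$ if $j<q$, or the reward at time $t$ if $j=q$.

The term survives averaging if and only if each sign occurs twice or not at all. Thus the surviving terms consist of runs. A run uses the transitions $t-q,\dots,t-1$ with indices $0,\dots,q-1$, followed by the reward at time $t$. Different runs use disjoint transitions. Consequently, on $\mathcal G$, the ratio $\overline{\mathcal L}$ equals

$$
\mathcal L=\sum_{\mathcal I}\prod_{t\in\mathcal I}\Big\{\tau a^qY_t\prod_{j=1}^qA_{t-q+j-1}\,\chi_j(\widetilde Q_{t-q+j})^2\Big\},
$$

where $\mathcal I$ ranges over the subsets of $\{q,\dots,n-1\}$ whose elements are at least $q$ apart.

Under $\mathbb P_0$, the terms of this sum are orthogonal, because the $Y_t$ are independent signs. Hence $\mathbb E_0\mathcal L=1$. The runs in a given term involve disjoint sets of actions, so (15) gives

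$$
\mathbb E_0\mathcal L^2\le\sum_{\mathcal I}(\tau^2a^{2q}L^{-q})^{|\mathcal I|}\le e^{1/4}.
$$

The total variation distance between $\mathbb P_0$ and the mixture is therefore

$$
\mathbb E_0(1-\overline{\mathcal L})_+\le\mathbb P_0(\mathcal G^c)+\tfrac12\mathbb E_0|\mathcal L-1|\le\tfrac1{10}+\tfrac12(e^{1/4}-1)^{1/2}<\tfrac12 .
$$

Any estimator satisfies $\widetilde\eta^2+(\widetilde\eta-\eta_1)^2\ge\eta_1^2/2$. Integrating against the minimum of the two laws shows that the risks under $\mathbb P_0$ and under the mixture sum to at least $\eta_1^2/4$. The maximal risk is thus at least $\eta_1^2/8$, and (16) concludes the proof. ∎

### 6.6 Proof of Theorem 6

We first show that (7) is of the form $K^{-1}\mathbf 1^\top\widehat\Psi\mathbf 1$ for a regular expression $\widehat\Psi$. Call a sequence *simple* if it is a finite sum of terms $\mathbf 1^\top\widehat\Phi\alpha_t$, with $\widehat\Phi$ regular and $\alpha_t$ basic.

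By (5), $\widehat\theta=\widehat\Phi\mathbf 1$ for the regular expression

$$
\widehat\Phi=\sum_i\widehat\Phi_i\big\langle S_{t,i}Y_t(K^{-1}\mathbf 1)^\top\big\rangle .
$$

Hence $\widehat e_t$ is simple. The operator $\widehat{\mathsf R}$ preserves simplicity, because

$$
\widehat{\mathsf R}(\alpha_t)=\alpha_t-K\langle\alpha_t\psi_t^\top\rangle\widehat\Sigma^{-1}\psi_t .
$$

At most $m$ lags are taken, so each $\widehat z_t^{(j)}$ is simple. The average of a product of two simple terms is

$$
K^{-1}\mathbf 1^\top\widehat\Phi\,\big(K\langle\alpha_t\beta_t^\top\rangle\big)\,\widehat\Phi'^\top\mathbf 1,
$$

which has the required form. By Lemmas 7 and 9, the difference between (7) and its population value has $L^2$ norm at most $C(n^{-1/2}+K^2/n)$ on $\Omega_n$.

It remains to compare this population value with $\sigma^2$. The population value of $\widehat\theta$ is $\theta_0+\Gamma^{-1}\mathbb E_*[w_te_t]$, which is within $C\varepsilon^m$ of $\theta_0$ in sup norm. The operator $\mathsf R$ at most doubles the sup norm of a scalar sequence. Up to an error $O(\varepsilon^m)$, the population value of (7) is therefore

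$$
\mathbb E_*[e_t^2]+2\sum_{j=0}^{m-1}\mathbb E_*[z_t^{(j)}e_t],\qquad z^{(0)}_t=\mathsf R(e_{t-1}),\quad z_t^{(j)}=\mathsf R(z^{(j-1)}_{t-1}).
$$

By (10) and induction,

$$
\mathbb E_*[z_t^{(j)}g(Q_t)]=\mathbb E_*\big[e_{t-1}\{\Pi^\perp(P\Pi^\perp)^jg\}(Q_t)\big].
$$

In view of (4), we take $g=u-Pu$. The sum over $j$ telescopes as in Section 6.2, and Lemma 8(a) gives

$$
\sum_{j=0}^{m-1}\mathbb E_*[z_t^{(j)}e_t]=\mathbb E_*[e_{t-1}u(Q_t)]+O(\varepsilon^m).
$$

On the other hand, (4) reads $D_t+u(Q_t)=e_t+u(Q_{t+1})$. We square both sides and use stationarity together with $\mathbb E[D_t\mid\mathcal F_t]=0$. This yields

$$
\sigma^2=\mathbb E_*[e_t^2]+2\,\mathbb E_*[e_{t-1}u(Q_t)].
$$

The bias is thus $O(\varepsilon^m)=o(n^{-1/2})$. For large $n$ we have $\sigma^2\le\log n$, so truncation cannot increase the error. Finally, $\Omega_n^c$ contributes at most $CK^4(\log n)^2/n^2=o(1/n)$ to the risk. ∎

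## References

Agrawal, S., Prashanth L.A. and Maguluri, S.T. (2024). Markov chain variance estimation: a stochastic approximation approach. arXiv:2409.05733.

Atkinson, K. (1973). Iterative variants of the Nyström method for the numerical solution of integral equations. *Numerische Mathematik* 22.

Bradtke, S. and Barto, A. (1996). Linear least-squares algorithms for temporal difference learning. *Machine Learning* 22.

Chaker, S. (2017). On high frequency estimation of the frictionless price: the use of observed liquidity variables. *Journal of Econometrics* 201.

Chen, X. and Qi, Z. (2022). On well-posedness and minimax optimal rates of nonparametric Q-function estimation in off-policy evaluation. *ICML*.

Clinet, S. and Potiron, Y. (2017). Estimation for high-frequency data under parametric market microstructure noise. arXiv preprint.

Douc, R., Jacob, P., Lee, A. and Vats, D. (2022). Solving the Poisson equation using coupled Markov chains. arXiv:2206.05691.

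Flegal, J. and Jones, G. (2010). Batch means and spectral variance estimators in Markov chain Monte Carlo. *Annals of Statistics* 38.

Hu, Y. and Wager, S. (2023). Off-policy evaluation in partially observed Markov decision processes under sequential ignorability. *Annals of Statistics* 51.

Kallus, N. and Uehara, M. (2022). Efficiently breaking the curse of horizon in off-policy evaluation with double reinforcement learning. *Operations Research* 70.

Kara, A. and Yüksel, S. (2022). Near optimality of finite memory feedback policies in partially observed Markov decision processes. *Journal of Machine Learning Research* 23.

Li, Y., Xie, S. and Zheng, X. (2016). Efficient estimation of integrated volatility incorporating trading information. *Journal of Econometrics* 195.

Liao, P., Qi, Z., Wan, R., Klasnja, P. and Murphy, S. (2022). Batch policy learning in average reward Markov decision processes. *Annals of Statistics* 50.

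Liu, Q., Li, L., Tang, Z. and Zhou, D. (2018). Breaking the curse of horizon: infinite-horizon off-policy estimation. *NeurIPS*.

Lorpaiboon, C., Guo, S., Strahan, J., Weare, J. and Dinner, A. (2024). Accurate estimates of dynamical statistics using memory. *Journal of Chemical Physics* 160.

Mori, H. (1965). Transport, collective motion, and Brownian motion. *Progress of Theoretical Physics* 33.

Mykland, P., Tierney, L. and Yu, B. (1995). Regeneration in Markov chain samplers. *Journal of the American Statistical Association* 90.

Politis, D. and Romano, J. (1995). Bias-corrected nonparametric spectral estimation. *Journal of Time Series Analysis* 16.

Precup, D., Sutton, R. and Singh, S. (2000). Eligibility traces for off-policy policy evaluation. *ICML*.

Ritov, Y. and Bickel, P. (1990). Achieving information bounds in non and semiparametric models. *Annals of Statistics* 18.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electronic Journal of Statistics* 3.

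Shi, C., Wan, R., Chernozhukov, V. and Song, R. (2021). Deeply-debiased off-policy interval estimation. *ICML*.

Shi, C., Zhang, S., Lu, W. and Song, R. (2022). Statistical inference of the value function for reinforcement learning in infinite-horizon settings. *Journal of the Royal Statistical Society B* 84.

Yuan, C., Chandak, Y., Giguere, S., Thomas, P. and Niekum, S. (2021). SOPE: spectrum of off-policy estimators. *NeurIPS*.

Zwanzig, R. (1961). Memory effects in irreversible thermodynamics. *Physical Review* 124.
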